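# Sharp flow-independent bounds for the three-dimensional Keller–Segel–Navier–Stokes system, including the critical saturation exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Keller–Segel–Navier–Stokes system with a matrix-valued sensitivity satisfying $|S|\le C_S(1+n)^{-\alpha}$. Global weak solutions of low regularity are known for $\alpha>1/3$. We construct global weak solutions whose signal is bounded and for which $\int_\Omega\exp(\lambda n^{2\alpha})$ is bounded uniformly in time. They are classical outside a closed set of times of zero $\frac12$-dimensional Hausdorff measure. This holds for all data if $\alpha>1/3$, and at the critical exponent $\alpha=1/3$ under an explicit mass condition. The underlying estimate is uniform over all incompressible velocity fields, and we prove that the exponent $2\alpha$ in it is optimal.

## 1. Introduction

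Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary, and let $\kappa\in\mathbb R$. We consider

$$
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c=\Delta c-c+n,\\
(\nabla n-nS\nabla c)\cdot\nu=\nabla c\cdot\nu=0\quad\text{on }\partial\Omega,
\end{cases}\tag{1.1}
$$

coupled to

$$
u_t+\kappa(u\cdot\nabla)u+\nabla P=\Delta u+n\nabla\phi,\qquad \nabla\cdot u=0,\qquad u|_{\partial\Omega}=0. \tag{1.2}
$$

Throughout, $\phi\in W^{1,\infty}(\Omega)$, $S\in C^2(\bar\Omega\times[0,\infty)^2;\mathbb R^{3\times3})$, and, in the operator norm,

$$
|S(x,n,c)|\le C_S(1+n)^{-\alpha}. \tag{1.3}
$$

The initial data satisfy $0\le n_0\in C^0(\bar\Omega)$, $0\le c_0\in W^{1,\infty}(\Omega)$ and $u_0\in D(A^\gamma)$ for some $\gamma\in(\frac34,1)$. Here $A$ is the Stokes operator in $L^2_\sigma(\Omega)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

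A *global weak solution* is a triple $n,c,u\in L^\infty_{\rm loc}([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$, with $n,c\ge0$ and $u$ solenoidal with zero trace, such that

$$
\begin{aligned}
-\iint n\varphi_t-\int n_0\varphi(0)&=\iint(-\nabla n+nS\nabla c+nu)\cdot\nabla\varphi,\\
-\iint c\varphi_t-\int c_0\varphi(0)&=\iint(-\nabla c+cu)\cdot\nabla\varphi+\iint(n-c)\varphi,\\
-\iint u\cdot\psi_t-\int u_0\cdot\psi(0)&=\iint(-\nabla u+\kappa u\otimes u):\nabla\psi+\iint n\nabla\phi\cdot\psi
\end{aligned}
$$

for all $\varphi\in C_c^\infty(\bar\Omega\times[0,\infty))$ and all solenoidal $\psi\in C_c^\infty(\Omega\times[0,\infty);\mathbb R^3)$.

### Previous results

Without fluid, $\alpha=1/3$ separates boundedness from blow-up (Horstmann and Winkler [HW]). The endpoint belongs to the mass-critical regime studied by Winkler [W4].

For $\kappa\ne0$, Liu and Wang [LW] obtained weak solutions for $\alpha>3/7$, and Wang [Wa] obtained very weak solutions for $\alpha>1/3$. Zheng [Z1] and Ke and Zheng [KZ] obtained weak solutions for $\alpha>1/3$, which is the best range known to us. Their time-uniform bounds are for $n$ in $L^{\max\{1,2\alpha\}}$ and $c$ in $L^2$. For $\alpha\le1/2$, the gradient $\nabla n$ is controlled in [Z1] only in $L^{(3\alpha+1)/2}_{\rm loc}$. For $\alpha\ge1$, Zheng [Z2] bounded $c$ in every $L^p$ with $p<\infty$, and proved eventual smoothness and stabilization under a smallness condition on $C_S$.

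For $\kappa=0$, bounded classical solutions were obtained for $\alpha>1/2$ by Wang and Xiang [WX], and for $\alpha>1/3$ by Winkler [W3] and, for scalar $S$, in [Z1]. For the parabolic–elliptic Stokes analogue, Le [Le] recently reached $\alpha>1/3$ and asked whether $n^{1/3}S(n)\to0$ suffices.

### Main results

Put

$$
m=\int_\Omega n_0,\qquad \sigma_*=\limsup_{n\to\infty}\ \sup_{x,c}\ n^{1/3}|S(x,n,c)|.
$$

Our hypothesis is

$$
\alpha\ge\tfrac13\qquad\text{and}\qquad \sigma_*\,m^{2/3}\le1. \tag{H}
$$

It holds for **all** initial data if $\alpha>1/3$, or more generally if $n^{1/3}|S|\to0$ uniformly. For $\alpha=1/3$ it holds whenever $m\le C_S^{-3/2}$, regardless of $\Omega,\kappa,\phi,c_0$ and $u_0$.

**Theorem 1.** *Assume* (H). *Then* (1.1)–(1.2) *has a global weak solution with the following properties.*

**(a)** *We have $n,c\in C([0,\infty);L^p(\Omega))$ for all $p<\infty$. There are $\lambda,C>0$ such that, for all $t\ge0$,*

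$$
\|c(t)\|_\infty+\int_\Omega e^{\lambda n(t)^{2\alpha}}+\int_t^{t+1}\!\!\int_\Omega\Big(|\nabla n|^2+(1+n)^2|\nabla c|^2\Big)\le C. \tag{1.4}
$$

*If $\phi\in W^{2,\infty}(\Omega)$, the following also hold.*

**(b)** *There is a closed set $\Sigma\subset(0,\infty)$ with $\mathcal H^{1/2}(\Sigma)=0$ such that the solution is classical on $\bar\Omega\times((0,\infty)\setminus\Sigma)$.*

**(c)** *If $\kappa=0$, then $\Sigma=\emptyset$, the solution is continuous up to $t=0$, and $\|n\|_\infty+\|c\|_{W^{1,\infty}}+\|u\|_\infty$ is bounded on $[0,\infty)$.*

**(d)** *For each $\bar m>0$ with $\sigma_*\bar m^{2/3}\le1$ there is $\delta=\delta(\Omega,S,\bar m)>0$ such that $\Sigma$ is bounded whenever $m\le\bar m$ and $|\kappa|\,\|\nabla\phi\|_\infty\, m^{1/3}\le\delta$.*

The main ingredient does not use the fluid equation.

**Theorem 2.** *Assume* (H). *Let $u\in C^0(\bar\Omega\times[0,T))\cap C^1(\bar\Omega\times(0,T))$ be any solenoidal field vanishing on $\partial\Omega$. Let $n,c\in C^0(\bar\Omega\times[0,T))\cap C^{2,1}(\bar\Omega\times(0,T))$ be a nonnegative solution of* (1.1) *with data $(n_0,c_0)$. Then* (1.4) *holds for $t<T$, with the time integral restricted to $(0,T)$, and with $\lambda,C$ independent of $u$ and $T$. The same constants work for every sensitivity $\tilde S$ with $|\tilde S|\le|S|$.*

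This estimate is optimal up to the value of $\lambda$.

**Theorem 3.** *Let $S=(1+n)^{-\alpha}I$. Let $n_0$ be a positive constant, let $c_0$ be nonconstant, and assume* (H). *Then there is $\Lambda>0$ such that the solutions of* (1.1) *satisfy*

$$
\sup_u\ \sup_{t>0}\int_\Omega e^{\Lambda n(t)^{2\alpha}}=\infty,
$$

*where $u$ ranges over the solenoidal fields in $C_c^\infty(\Omega\times(0,\infty))$. In particular, $n$ has no flow-independent $L^\infty$ bound.*

To our knowledge, the following points are new.

- Global existence for (1.1)–(1.2), and boundedness in the Stokes case, are extended to $\alpha=1/3$. In particular, the fully parabolic version of Le's question has a positive answer.
- For $\kappa\neq0$ and every $\alpha>1/3$, the bound for $\int n^{2\alpha}$ becomes a bound for $\int e^{\lambda n^{2\alpha}}$, and $c$ is bounded.
- Leray's structure theorem holds for arbitrarily large data when $\alpha>1/3$. For the signal-consumption model, a result of this type is due to Winkler [W5].
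- Theorems 2 and 3 identify the exact flow-independent integrability scale of $n$.

We do not claim that the constant $1$ in (H) is optimal. Theorem 3 concerns prescribed flows, so it leaves open whether $n$ is bounded when $u$ solves (1.2) with $\kappa\ne0$.

The proof of Theorem 2 uses functionals $\int\Phi(n,c)$ without derivatives, which are unaffected by incompressible transport. Weighted functionals $\int n^p\varphi(c)$ are familiar for signal consumption and for signal-dependent sensitivities [Ta, BLM]. Here we use functionals homogeneous in $((n+R)^{1/3},c)$, followed by one of the form $g(c)\Psi((1+n)/g(c))$.

## 2. Proof of Theorem 2

Fix $\bar m>0$ with $\bar m\ge m$ and $\sigma_*\bar m^{2/3}\le1$. Choose $\sigma>\sigma_*$ and then $R\ge1$ such that

$$
\sigma\bar m^{2/3}<\tfrac{16}{15},\qquad n|S(x,n,c)|\le\sigma(n+R)^{2/3}\quad\text{for all }x,n,c. \tag{2.1}
$$

We use $S$ only through (1.3) and (2.1), which gives the last assertion of the theorem. Integration of (1.1) yields

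$$
\int n(t)=m,\qquad \int c(t)=m+e^{-t}\Big(\int c_0-m\Big). \tag{2.2}
$$

Write $b=nS\nabla c$. For $\Phi\in C^2([0,\infty)^2)$ we have $\int u\cdot\nabla\Phi(n,c)=0$. Hence $y(t)=\int\Phi(n,c)$ satisfies

$$
y'+\int Q_\Phi=\int\Phi_c\,(n-c),\qquad Q_\Phi:=(\nabla n-b)\cdot\nabla\Phi_n+\nabla c\cdot\nabla\Phi_c. \tag{2.3}
$$

**Lemma 2.1.** *Let $F\in C^1([0,\infty)^2)$ satisfy $0\le\Phi\le LF^2$, and write $F$ also for $F(n,c)$. Suppose that, on some time interval,*

$$
y'+D\le\int VF^2,\qquad \|\nabla F\|_2^2\le LD,\qquad \|V\|_2\le L,\qquad \int(n+c)\le L.
$$

*Then $y'+y+\frac12D\le C(\Omega,F,L)$ on that interval.*

*Proof.* The set $\{n+c>k\}$ has measure at most $L/k$, and $F$ is bounded outside it. Thus

$$
\|F\|_4\le C_k+(L/k)^{1/12}\|F\|_6 .
$$

Since $\|F\|_6\le C(\|\nabla F\|_2+\|F\|_4)$, taking $k$ large gives $\|F\|_4^2\le\epsilon\|\nabla F\|_2^2+C_\epsilon$ for any $\epsilon>0$. Finally, $y+\int VF^2\le C\|F\|_4^2$. ∎

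In the first two steps we use the notation

$$
\rho=n+R,\quad w=\rho^{1/3},\quad v=\sigma c,\quad \xi=\nabla\rho,\quad \eta=\nabla v.
$$

Then $|b|\le w^2|\eta|$ and $Q_\Phi=(\xi-b)\cdot\nabla\Phi_\rho+\eta\cdot\nabla\Phi_v$. If $\Phi_v\ge0$, then

$$
\Phi_c\,(n-c)\le\sigma n^{2/3}\,w\,\Phi_v. \tag{2.4}
$$

### Step 1: a bound in $L^{5/3}$

Take

$$
\Phi=\tfrac9{10}\rho^{5/3}+\tfrac12\rho v^2+\tfrac25v^5,\qquad F=(w^5+v^5)^{1/2}.
$$

Then $\Phi\le2F^2$ and

$$
Q_\Phi=\frac{|\xi|^2}{w}+\Big(2v\eta-\frac bw\Big)\cdot\xi-v\,b\cdot\eta+(w^3+8v^3)|\eta|^2 .
$$

The second term is at least $-\frac{|\xi|^2}{2w}-\frac w2|2v\eta-b/w|^2$. Expanding the square and using $|b|\le w^2|\eta|$, we get

$$
\begin{aligned}
Q_\Phi&\ge\frac{|\xi|^2}{2w}+\Big(\tfrac12w^3-w^2v-2wv^2+8v^3\Big)|\eta|^2\\
&=\frac{|\xi|^2}{2w}+\Big(\tfrac12(w-2v)^2(w+2v)+4v^3\Big)|\eta|^2\\
&\ge\tfrac{18}{25}|\nabla w^{5/2}|^2+\tfrac{16}{25}|\nabla v^{5/2}|^2\ \ge\ \tfrac{16}{25}|\nabla F|^2 .
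\end{aligned}
$$

By Young's inequality,

$$
w\Phi_v=w^4v+2wv^4\le\tfrac65w^5+\tfrac95v^5\le\tfrac95F^2 .
$$

Cherrier's inequality [Ch] states that $s\|F\|_6^2\le\|\nabla F\|_2^2+C(\Omega,s)\|F\|_2^2$ on $H^1(\Omega)$ whenever $0<s<2^{-2/3}\mathsf S$. Here $\mathsf S=3(\pi/2)^{4/3}$ is the Sobolev constant of $\mathbb R^3$. Since $2^{-2/3}\mathsf S=3(\pi^2/8)^{2/3}>3$, we may take $s=3$. By (2.4) and Hölder's inequality,

$$
\int\Phi_c\,(n-c)\le\tfrac95\sigma\bar m^{2/3}\|F\|_6^2\le\tfrac35\sigma\bar m^{2/3}\|\nabla F\|_2^2+C\|F\|_2^2 .
$$

By (2.1), $\delta_0:=\frac{16}{25}-\frac35\sigma\bar m^{2/3}>0$. Lemma 2.1 applies with $D=\delta_0\|\nabla F\|_2^2$ and constant $V$. It gives $\sup_t\|n(t)\|_{5/3}\le C$.

### Step 2: bounds in every $L^p$

Let $p\ge2$ and $r=p-\frac23$. Take

$$
\Phi=\frac{2}{p(p-1)}\rho^p+\rho^rv^2+Bv^{3p},\qquad F=(w^{3p}+v^{3p})^{1/2},
$$

with $B>0$ to be chosen. The first summand contributes to $Q_\Phi$ the term

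$$
2\rho^{p-2}(\xi-b)\cdot\xi\ge\rho^{p-2}|\xi|^2-w^{3r}|\eta|^2 .
$$

The third contributes at least $Bv^{3r}|\eta|^2$. The second contributes

$$
r(r-1)\rho^{r-2}v^2(\xi-b)\cdot\xi+2r\rho^{r-1}v(2\xi-b)\cdot\eta+2w^{3r}|\eta|^2 .
$$

In this expression we use $(\xi-b)\cdot\xi\ge-\frac14|b|^2$, the bound on $b$, and

$$
4r\rho^{r-1}v|\xi||\eta|\le\tfrac12\rho^{p-2}|\xi|^2+8r^2w^{3r-2}v^2|\eta|^2 .
$$

Altogether,

$$
Q_\Phi\ge\tfrac12\rho^{p-2}|\xi|^2+\big(w^{3r}-C_pw^{3r-1}v-C_pw^{3r-2}v^2+Bv^{3r}\big)|\eta|^2 .
$$

By Young's inequality we can fix $B=B(p)$ so that

$$
Q_\Phi\ge\tfrac12\rho^{p-2}|\xi|^2+\tfrac12(w^{3r}+v^{3r})|\eta|^2\ge C^{-1}|\nabla F|^2. \tag{2.5}
$$

Both $\Phi$ and $w\Phi_v$ are homogeneous of degree $3p$ in $(w,v)$, so they are at most $CF^2$. We apply Lemma 2.1 with $D=\int Q_\Phi$ and $V=Cn^{2/3}$. This $V$ is bounded in $L^{5/2}$ by Step 1, so no further smallness is needed. We obtain

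$$
\sup_t\|n(t)\|_p\le C_p\qquad\text{for all }p<\infty. \tag{2.6}
$$

We also obtain a bound for $\int_t^{t+1}D$. For $p=8/3$, by (2.5), this bounds the last term of (1.4).

We record one more consequence. By (2.2), $\int(n+c)\le2\bar m+1$ after some time. From then on, Step 1 gives $y'+y\le C$ with $C$ independent of the initial data. After a further waiting time, the same is true in Step 2. Therefore

$$
\|n(t)\|_4\le C_*(\Omega,\sigma,R,\bar m)\qquad\text{for }t\ge t_*, \tag{2.7}
$$

where $t_*$ depends on the initial data but not on $u$.

### Step 3: the signal is bounded

We use Nash's argument [Na]. Fix $t<T$ and $0\le\psi_0\in C_c^\infty(\Omega)$ with $\int\psi_0=1$. Solve

$$
-\psi_s-u\cdot\nabla\psi=\Delta\psi\quad(0<s<t),\qquad\partial_\nu\psi=0,\qquad\psi(t)=\psi_0 .
$$

Then $\psi\ge0$, $\int\psi=1$ and $\frac d{ds}\|\psi\|_2^2=2\|\nabla\psi\|_2^2$. Nash's inequality gives $\|\psi\|_2^{10/3}\le C(\|\nabla\psi\|_2^2+1)$. By ODE comparison,

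$$
\|\psi(s)\|_2\le C(\Omega)\big(1+(t-s)^{-3/4}\big).
$$

Since $\frac d{ds}\big(e^s\int c\psi\big)=e^s\int n\psi$, we find

$$
\int c(t)\psi_0\le\|c_0\|_\infty+C\sup_s\|n(s)\|_2 .
$$

Hence $0\le c\le M$ for some $M>0$ independent of $u$ and $T$.

### Step 4: the exponential bound

Put

$$
g(c)=1-\frac{c^2}{2M^2}\in[\tfrac12,1],\qquad z=\frac{1+n}{g(c)}\ge1,\qquad \lambda_0=\frac1{2\alpha\,4^\alpha C_S^2M^2},
$$

and

$$
H(z)=e^{\lambda_0z^{2\alpha}},\qquad \Psi(z)=z\int_1^z\frac{H(s)}{s^2}\,ds,\qquad \Phi=g(c)\Psi(z).
$$

Only the range $0\le c\le M$ is relevant in (2.3) and Lemma 2.1. We have

$$
z\Psi'-\Psi=H,\qquad \Psi''=H'/z=2\alpha\lambda_0z^{2\alpha-2}H .
$$

Thus $\Phi_n=\Psi'(z)$ and $\Phi_c=-g'(c)H(z)\ge0$. When we insert $\nabla n=g\nabla z+zg'\nabla c$ into $Q_\Phi$, the two terms containing $g'\,\nabla c\cdot\nabla z$ cancel. This leaves

$$
Q_\Phi=\Psi''\big(g|\nabla z|^2-b\cdot\nabla z\big)+M^{-2}H|\nabla c|^2
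\ge\tfrac14\Psi''|\nabla z|^2-\Psi''|b|^2+M^{-2}H|\nabla c|^2 .
$$

By (1.3), $|b|\le2^\alpha C_Sz^{1-\alpha}|\nabla c|$. The choice of $\lambda_0$ therefore gives $\Psi''|b|^2\le M^{-2}H|\nabla c|^2$, and so

$$
Q_\Phi\ge\tfrac14|\nabla F|^2,\qquad F:=1+\int_1^z\sqrt{\Psi''(s)}\,ds .
$$

By l'Hôpital's rule, both $F^2$ and $1+\Psi$ are bounded above and below on $[1,\infty)$ by positive multiples of $z^{-2\alpha}H$. In particular $\Phi\le CF^2$, and

$$
\Phi_c\,(n-c)\le M^{-1}nH\le C(1+n)^{1+2\alpha}F^2 .
$$

By (2.6), Lemma 2.1 applies with $V=C(1+n)^{1+2\alpha}$. Hence $\int z^{-2\alpha}e^{\lambda_0z^{2\alpha}}\le C$. This proves (1.4) with $\lambda=\lambda_0/2$. ∎

## 3. Proof of Theorem 1

### Approximation

We use the standard regularization, as in [W2, Z1]. For $\varepsilon\in(0,1)$ we make three replacements:

- $S$ becomes $S_\varepsilon=\chi_\varepsilon S$, where $\chi_\varepsilon\in C_c^\infty(\Omega;[0,1])$ and $\chi_\varepsilon\to1$ pointwise.
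- $(u\cdot\nabla)u$ becomes $(Y_\varepsilon u\cdot\nabla)u$, where $Y_\varepsilon=(1+\varepsilon A)^{-1}$.
- $\phi$ becomes $\phi_\varepsilon\in C^\infty(\bar\Omega)$, where $\|\nabla\phi_\varepsilon\|_\infty\le C(\Omega)\|\nabla\phi\|_\infty$ and $\nabla\phi_\varepsilon\to\nabla\phi$ a.e.

The usual fixed point argument ([W1, Lemma 2.1]; see also [W2, Z1]) gives a classical solution $(n_\varepsilon,c_\varepsilon,u_\varepsilon)$ with $n_\varepsilon,c_\varepsilon\ge0$ on a maximal interval $[0,T_\varepsilon)$. The quantity

$$
\mathcal N_\varepsilon(t)=\|n_\varepsilon(t)\|_\infty+\|c_\varepsilon(t)\|_{W^{1,\infty}}+\|A^\gamma u_\varepsilon(t)\|_2
$$

is locally bounded on $[0,T_\varepsilon)$, and it is unbounded if $T_\varepsilon<\infty$. Theorem 2 and (2.7) apply uniformly in $\varepsilon$.

In particular, $G_\varepsilon=\|n_\varepsilon\nabla\phi_\varepsilon\|_2^2$ is uniformly bounded. The operator $Y_\varepsilon$ is an $L^2$ contraction commuting with powers of $A$, so

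$$
\|(Y_\varepsilon u\cdot\nabla)u\|_2\le\|Y_\varepsilon u\|_6\|\nabla u\|_3\le C\|\nabla u\|_2^{3/2}\|Au\|_2^{1/2}.
$$

Testing the fluid equation with $u_\varepsilon$ and with $Au_\varepsilon$ gives, with $C=C(\Omega)$,

$$
\frac d{dt}\|u_\varepsilon\|_2^2+\|\nabla u_\varepsilon\|_2^2\le CG_\varepsilon, \tag{3.1}
$$

$$
\frac d{dt}\|\nabla u_\varepsilon\|_2^2+\|Au_\varepsilon\|_2^2\le C\kappa^4\|\nabla u_\varepsilon\|_2^6+CG_\varepsilon. \tag{3.2}
$$

By (3.1) and Poincaré's inequality, $\|u_\varepsilon(t)\|_2$ and $\int_t^{t+1}\|\nabla u_\varepsilon\|_2^2$ are uniformly bounded.

**Lemma 3.1.** *Suppose that $\|\nabla u_\varepsilon\|_2\le L$ on $[t_0,t_1)\subset[0,T_\varepsilon)$. Then, for each $\tau>0$, we have $\mathcal N_\varepsilon\le C(L,\tau)$ on $[t_0+\tau,t_1)$, independently of $\varepsilon,t_0,t_1$. If $t_0=0$, we may take $\tau=0$.*

*Proof.* We drop the index on the solution and apply Duhamel's formula four times. Each application uses a waiting time $\tau/4$ to smooth the initial term. If $t_0=0$, the assumptions on the data bound the initial terms directly.

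The fluid forcing $h=n\nabla\phi_\varepsilon-\kappa(Y_\varepsilon u\cdot\nabla)u$ is bounded in $L^{3/2}$. With $\mathcal P$ the Helmholtz projection, there is $\mu>0$ such that

$$
\|A^{5/8}e^{-tA}\mathcal Ph\|_2\le Ct^{-7/8}e^{-\mu t}\|h\|_{3/2}.
$$

Hence $\|A^{5/8}u\|_2$ is bounded. Since $D(A^{5/8})\subset W^{1,12/5}\subset L^{12}$, the forcing is now bounded in $L^2$. A second application bounds $\|A^\gamma u\|_2$, and with it $\|u\|_\infty$.

Next, $c$ is bounded and $n$ is bounded in $L^4$. The Neumann heat semigroup estimates give, for $t'<t\le t'+1$ in the interval where $u$ is bounded,

$$
\|\nabla c(t)\|_\infty\le C(t-t')^{-1/2}+C\int_{t'}^t(t-s)^{-1/2}\|\nabla c(s)\|_\infty\,ds .
$$

If $t'=0$, the first term can be replaced by a constant. The singular Gronwall lemma [He, Lemma 7.1.1] bounds $\|\nabla c\|_\infty$.

Finally, $n_t=\Delta n-\nabla\cdot q$, where $q=n(S_\varepsilon\nabla c+u)$ vanishes on $\partial\Omega$ and is bounded in $L^4$. For $t\le1$ we have $\|e^{t\Delta}\nabla\cdot q\|_\infty\le Ct^{-7/8}\|q\|_4$ and $\|e^{t\Delta}n\|_\infty\le Ct^{-3/8}\|n\|_4$. These estimates bound $\|n\|_\infty$. ∎

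For fixed $\varepsilon$ we have $\|Y_\varepsilon u_\varepsilon\|_\infty\le C_\varepsilon\|u_\varepsilon\|_2$. Testing with $Au_\varepsilon$ thus also gives $\frac d{dt}\|\nabla u_\varepsilon\|_2^2\le C_\varepsilon(1+\|\nabla u_\varepsilon\|_2^2)$. Lemma 3.1 now shows that $T_\varepsilon=\infty$.

### Existence and part (a)

On each interval $(0,T)$, all three components are bounded in $L^\infty L^2\cap L^2H^1$. By (1.4) and $\|nu\|_2\le\|n\|_3\|u\|_6$, the fluxes $n_\varepsilon S_\varepsilon\nabla c_\varepsilon$, $n_\varepsilon u_\varepsilon$ and $c_\varepsilon u_\varepsilon$ are bounded in $L^2(\Omega\times(0,T))$. Hence $\partial_tn_\varepsilon$ and $\partial_tc_\varepsilon$ are bounded in $L^2(0,T;(H^1)^*)$. Also

$$
\|Y_\varepsilon u_\varepsilon\otimes u_\varepsilon\|_2\le C\|u_\varepsilon\|_2^{1/2}\|\nabla u_\varepsilon\|_2^{3/2},
$$

so $\partial_tu_\varepsilon$ is bounded in $L^{4/3}(0,T;(H^1_{0,\sigma})^*)$.

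By the Aubin–Lions lemma there is a sequence $\varepsilon_j\to0$ along which $(n_\varepsilon,c_\varepsilon,u_\varepsilon)\to(n,c,u)$ a.e., strongly in $L^2(\Omega\times(0,T))$ and weakly in $L^2(0,T;H^1)$, for every $T$. By (2.6) and Vitali's theorem, $n_\varepsilon S_\varepsilon(x,n_\varepsilon,c_\varepsilon)\to nS(x,n,c)$ strongly in $L^2$. Moreover $Y_\varepsilon u_\varepsilon\to u$ strongly in $L^2$. We can therefore pass to the limit in every term of the weak formulation.

The limits $n,c$ lie in $L^2H^1$ and have time derivatives in $L^2(H^1)^*$. They are thus continuous in time with values in $L^2$. By lower semicontinuity, (1.4) holds for a.e. $t$, and then for every $t$ by continuity and Fatou's lemma. Interpolation gives continuity in every $L^p$, $p<\infty$. This proves (a).

### Classical regularity

From now on $\phi\in W^{2,\infty}(\Omega)$.

**Lemma 3.2.** *If $\|\nabla u_\varepsilon\|_2$ is uniformly bounded on $[t_0,t_1)$ along a subsequence of $(\varepsilon_j)$, then $(n,c,u)$ is classical on $\bar\Omega\times(t_0,t_1)$.*

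*Proof.* This is the standard linear bootstrap; compare [CL]. All statements are local in $(t_0,t_1)$ and hold up to $\partial\Omega$. They follow by applying the linear theory after a cutoff in time. The Hölder exponent $\theta>0$ may decrease from line to line.

By Lemma 3.1, $n$, $\nabla c$ and $u$ are bounded, and $u\in L^\infty D(A^\gamma)\subset L^\infty W^{1,3}$. The Stokes forcing thus lies in $L^\infty L^3$, and semigroup smoothing gives $\nabla u\in L^\infty L^p$ for all $p<\infty$. By maximal regularity [GS, LSU], $u,c\in W^{2,1}_p$ for all $p<\infty$. Hence $u,c\in C^{1+\theta,(1+\theta)/2}$.

The density is a weak solution of

$$
n_t=\nabla\cdot(\nabla n-q),\qquad(\nabla n-q)\cdot\nu=0,\qquad q=n(S\nabla c+u).
$$

Since $q$ is bounded, $n$ is Hölder continuous. Schauder theory for the heat and Stokes equations [LSU, So] then gives $c,u\in C^{2+\theta,1+\theta/2}$, with a corresponding pressure.

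Now $q$ is Hölder continuous, so the gradient estimate for conormal problems [Li] gives $n\in C^{1+\theta,(1+\theta)/2}$. Consequently $q\in C^{1+\theta,(1+\theta)/2}$. Finally, [LSU, Theorem IV.5.3], applied to $n_t-\Delta n=-\nabla\cdot q$ with $\partial_\nu n=q\cdot\nu$, gives $n\in C^{2+\theta,1+\theta/2}$. ∎

Let $\Sigma$ be the complement in $(0,\infty)$ of the largest open set of times on which the solution is classical.

**Part (b).** We follow the classical argument of Leray and Scheffer. By (3.2), $y_\varepsilon=1+\|\nabla u_\varepsilon\|_2^2$ satisfies $y_\varepsilon'\le Cy_\varepsilon^3$. Put

$$
\mathcal E(s)=\liminf_{j\to\infty}y_{\varepsilon_j}(s).
$$

By Fatou's lemma, $\mathcal E\in L^1_{\rm loc}([0,\infty))$.

If $\mathcal E(s)<\infty$, then $y_\varepsilon(s)\le2\mathcal E(s)$ along a subsequence. Along it, $y_\varepsilon\le4\mathcal E(s)$ on $[s,s+\delta_1\mathcal E(s)^{-2}]$, where $\delta_1>0$ is fixed. By Lemma 3.2, the interior of this interval does not meet $\Sigma$. The case $s=0$ shows that $\Sigma$ stays away from $0$, so $\Sigma$ is closed.

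It follows that, for $t\in\Sigma$ and $0\le s<t$, we have $\mathcal E(s)\ge\sqrt{\delta_1/(t-s)}$. Therefore

$$
r^{-1/2}\int_{t-r}^t\mathcal E(s)\,ds\ge2\sqrt{\delta_1}\qquad(t\in\Sigma,\ 0<r<t).
$$

For a locally integrable $\mathcal E$, the set of $t$ with $\limsup_{r\to0}r^{-1/2}\int_{t-r}^{t+r}|\mathcal E|>0$ is $\mathcal H^{1/2}$-null [EG, §2.4.3]. This proves (b).

**Part (c).** If $\kappa=0$, then (3.2) and $\|\nabla u\|_2\le C\|Au\|_2$ bound $\|\nabla u_\varepsilon\|_2$ uniformly on $[0,\infty)$. Lemmas 3.1 and 3.2 give boundedness and $\Sigma=\emptyset$. The Duhamel formulas in Lemma 3.1 also show that

$$
\|n_\varepsilon(t)-n_0\|_\infty+\|c_\varepsilon(t)-c_0\|_\infty+\|A^\gamma(u_\varepsilon(t)-u_0)\|_2\to0\qquad(t\to0),
$$

uniformly in $\varepsilon$. This gives continuity at $t=0$.

**Part (d).** We may assume $\kappa\ne0$. In this paragraph the constants $C,C'$ depend only on $\Omega,S,\bar m$. By (2.7) and interpolation, $\|n_\varepsilon\|_2\le m^{1/3}C_*^{2/3}$ for $t\ge t_*$. Hence $\kappa^2G_\varepsilon\le C\delta^2$ for these times.

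Put $X=\kappa^2\|\nabla u_\varepsilon\|_2^2$. By (3.1) and (3.2), there is $t_{**}$ independent of $\varepsilon$ such that

$$
\int_t^{t+1}X\le C\delta^2,\qquad X'\le CX^3+C\delta^2\qquad(t\ge t_{**}).
$$

Given $t\ge t_{**}+1$, choose $s\in[t-1,t]$ with $X(s)\le C\delta^2$. Starting at $s$, and as long as $X\le1$ within $[s,t]$, we have

$$
X\le X(s)+C\int_{t-1}^tX+C\delta^2\le C'\delta^2 .
$$

If $C'\delta^2<1$, continuity gives $X(t)\le1$. Lemma 3.2 then shows $\Sigma\subset(0,t_{**}+1]$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 3

We alternate fast stirring with short periods of diffusion. Each round raises the density slightly and loses a fixed fraction of the volume on which we control it. After $J^2$ rounds, $n^\alpha$ has size comparable to $J$ on a set of measure at least $e^{-CJ^2}$.

Write $U=(n,c)$, $n_0\equiv N_0$ and $f(n)=n(1+n)^{-\alpha}$. For each admissible $u$, the standard local theory gives a unique classical solution of (1.1). It is global by Theorem 2 and the last two steps in the proof of Lemma 3.1.

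Call $U(t)$ a *state* if $t$ lies beyond the time support of $u$. Let $\mathcal R$ be the closure in $L^2(\Omega;\mathbb R^2)$ of all states, over all admissible $u$. Then $(n_0,c_0)\in\mathcal R$, and $\mathcal R$ is bounded in every $L^p$, $p<\infty$. Any state can be continued with a further admissible flow, and (1.4) holds for the continuation with the same constants. By Fatou's lemma, it suffices to show that $\int e^{\Lambda n^{2\alpha}}$ is unbounded on $\mathcal R$.

If we continue a state without flow and reset the time to $0$, then for $0<t\le1$

$$
c(t)=e^{t\Delta}c(0)+r(t),\qquad\|r(t)\|_4+t^{1/2}\|\nabla r(t)\|_4\le Ct. \tag{4.1}
$$

Moreover $n(t)=e^{t\Delta}n(0)+d(t)$, where

$$
\int d(t)\varphi=\int_0^t\!\!\int f(n)\nabla c\cdot\nabla e^{(t-s)\Delta}\varphi\,dx\,ds\qquad(\varphi\in L^2). \tag{4.2}
$$

The spectral theorem gives $\|\nabla e^{t\Delta}\|_{2\to2}\le\frac12t^{-1/2}$, so

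$$
\|d(t)\|_2\le\frac12\int_0^t(t-s)^{-1/2}\|f(n)\nabla c\|_2\,ds. \tag{4.3}
$$

We also use that $t^{1/2}\nabla e^{t\Delta}$ is uniformly bounded on $L^4$ for $t\le1$. By density, it tends to $0$ strongly as $t\to0$.

**Lemma 4.1.** *The set $\mathcal R$ is weakly closed in $L^2$.*

*Proof.* Since $\mathcal R$ is bounded, it suffices to consider a sequence of states $U^k\rightharpoonup U=(n,c)$. Continue them without flow. For $s>0$, the operator $e^{s\Delta}:L^2\to W^{1,4}$ is compact. By (4.1), (4.3) and dominated convergence,

$$
\limsup_k\|U^k(t)-e^{t\Delta}U\|_2\le Ct+C\int_0^t(t-s)^{-1/2}\|\nabla e^{s\Delta}c\|_4\,ds .
$$

As $t\to0$, the right side tends to $0$ and $e^{t\Delta}U\to U$. Each $U^k(t)$ is a state, so $U\in\mathcal R$. ∎

Fix a cube $K\Subset\Omega$ on which $c_0$ is not constant. A *Markov operator* is a positivity-preserving operator $\mathsf T$ on $L^2(K)$ with $\mathsf T1=\mathsf T^*1=1$. We let it act componentwise on $U$, and as the identity outside $K$. We use two known facts.

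- Every measure-preserving map of $K$ is an $L^2$ limit of time-one maps of solenoidal fields in $C_c^\infty(K\times(0,1))$ (see Brenier and Gangbo [BG]).
- Compositions with invertible measure-preserving maps are dense among Markov operators in the weak operator topology (Brown [Br]).

**Lemma 4.2.** *Every Markov operator maps $\mathcal R$ into itself.*

*Proof.* Let $X_t$ be the flow of a solenoidal field $\beta\in C_c^\infty(K\times(0,1))$. Continue a state $U$ with the velocity $k\beta(x,kt)$, and call the solution $U^k$. For smooth $\varphi$, test (1.1) with $\varphi\circ X_{kt}^{-1}$. This function solves the transport equation, and its spatial gradient is bounded independently of $k$. By (1.4) and the Cauchy–Schwarz inequality,

$$
\int U^k(1/k)\,(\varphi\circ X_1^{-1})-\int U\varphi=O(k^{-1/2}).
$$

Thus $U^k(1/k)\rightharpoonup U\circ X_1^{-1}$, and this limit lies in $\mathcal R$ by Lemma 4.1. By closure, the same holds for every $U\in\mathcal R$.

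The class of time-one maps is closed under inversion. Convergence of measure-preserving maps in $L^2$ implies strong convergence of their composition operators. The two facts above and Lemma 4.1 now give the claim. ∎

In particular, we may *mix*. If $U\in\mathcal R$ equals $Z_1$ and $Z_2$ on two disjoint subsets of $K$ of equal measure, and $\vartheta\in[0,1]$, we may replace these values by $\vartheta Z_1+(1-\vartheta)Z_2$ and $(1-\vartheta)Z_1+\vartheta Z_2$ without leaving $\mathcal R$.

The next lemma extracts the gain produced by chemotaxis.

**Lemma 4.3.** *Let $U\in\mathcal R$ equal $Z\pm(a,h)$ on disjoint sets $E_\pm\subset K$ of equal positive measure. Let $N$ be the first component of $Z$, and suppose that*

$$
N\ge N_0,\qquad|a|\le N/2,\qquad0<h\le\tfrac1{24}.
$$

*Then there is $\Gamma\ge\mu_0hN^{1-\alpha}$, with $\mu_0=\mu_0(\alpha,N_0)>0$, such that the function equal to $Z\pm\frac16(a+\Gamma,h)$ on $E_\pm$ and to $U$ elsewhere belongs to $\mathcal R$.*

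*Proof.* Take coordinates with $K=(0,\ell)^3$. After a measure-preserving rearrangement, which we undo at the end, $E=E_+\cup E_-$ is a slab $\{x\in K:x_2<\ell'\}$. For $k\in\frac{2\pi}\ell\mathbb N$, put $\omega_k=\mathbf 1_E\cos kx_1$. Define a Markov operator by

$$
\mathsf T_k\varphi=\frac1{|E|}\int_E(1\pm\omega_k)\varphi\ \text{ on }E_\pm,\qquad\mathsf T_k\varphi=\varphi\ \text{ off }E .
$$

Let $\bar U$ equal $Z$ on $E$ and $U$ elsewhere. Then

$$
\mathsf T_k^*U=\bar U+(a,h)\omega_k\in\mathcal R .
$$

Choose states $U^k(0)$ within $1/k$ of this function in $L^4$, and continue them without flow. Let $d^k$ be the corresponding term in (4.2). We use the rescaled time $\tau=k^2t\in(0,1]$.

For fixed $\tau$, as $k\to\infty$, we have in $L^4$

$$
e^{t\Delta}\omega_k=e^{-\tau}\omega_k+o(1),\qquad k^{-1}\nabla e^{t\Delta}\omega_k=-e^{-\tau}\mathbf 1_E\sin(kx_1)\,\mathbf e_1+o(1). \tag{4.4}
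$$

Indeed, by density we may replace $\mathbf 1_E$ with $\psi\in C_c^\infty(\Omega)$. Then $(\partial_t-\Delta)(e^{-k^2t}\psi\cos kx_1)=O(k)$. The Duhamel error is therefore $O(1/k)$, and its gradient is $O(1)$.

From (4.1) and (4.4) we get, again in $L^4$,

$$
\begin{aligned}
U^k&=\bar U+e^{-\tau}(a,h)\omega_k+(d^k,0)+o(1),\\
k^{-1}\nabla c^k&=-he^{-\tau}\mathbf 1_E\sin(kx_1)\,\mathbf e_1+o(1).
\end{aligned}\tag{4.5}
$$

Also $\|k^{-1}\nabla c^k\|_4\le C\tau^{-1/2}$ and $\|n^k\|_4\le C$. These bounds provide integrable majorants for the time integrals below.

By (4.3), the number $D_*=\sup_{0<\tau\le1}\limsup_k\|d^k(\tau/k^2)\|_2$ is finite. Using (4.3), (4.5) and $f(n)\le n$, we obtain

$$
D_*\le h\big(\tfrac32N|E|^{1/2}+D_*\big),\qquad\text{so}\qquad D_*\le3hN|E|^{1/2}.
$$

For each fixed $\tau$, Chebyshev's inequality shows that $N/4\le n^k\le2N$ on $E$, except on a set of measure at most

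$$
144h^2|E|+o(1)\le\tfrac14|E|+o(1).
$$

On $[N/4,2N]$ we have $f\ge2\mu_0N^{1-\alpha}$, where $\mu_0=\frac18(2+1/N_0)^{-\alpha}$. Since $\int_E\sin^2kx_1=|E|/2$, it follows that

$$
\liminf_k\int_Ef(n^k)\sin^2kx_1\ge\tfrac12\mu_0N^{1-\alpha}|E| .
$$

By (4.2), (4.4) and (4.5),

$$
\int d^k(k^{-2})\,\omega_k=\frac he\int_0^1\!\!\int_Ef(n^k)\sin^2kx_1\,dx\,d\tau+o(1).
$$

By Fatou's lemma, along a subsequence,

$$
\frac{2e}{|E|}\int d^k(k^{-2})\,\omega_k\to\Gamma\ge\mu_0hN^{1-\alpha}.
$$

On the other hand, (4.2) with a fixed smooth $\varphi$ shows that $d^k(k^{-2})\rightharpoonup0$.

Since $\int\omega_k=0$ and $\int\omega_k^2=|E|/2$, the functions $\mathsf T_kU^k(k^{-2})\in\mathcal R$ converge weakly to the function equal to $Z\pm\frac1{2e}(a+\Gamma,h)$ on $E_\pm$ and to $U$ elsewhere. This limit lies in $\mathcal R$. As $2e<6$, mixing replaces $\frac1{2e}$ by $\frac16$. ∎

### The iteration

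Split $K$ into two sets of equal measure on which $c_0$ has means $c_-<c_+$. Averaging over each set is a Markov operator. Hence some element of $\mathcal R$ takes the values $(N_0,c_\pm)$ on these sets.

Fix $\zeta\in C_c^\infty((\frac14,\frac34);[0,1])$ with $\zeta(\frac12)=1$. Let $\epsilon\in(0,1)$ be a small number to be chosen, and let $J$ be a large even integer. For $0\le i\le J^2$ and $0\le j\le J$, define

$$
W_i(s)=1+\frac{\epsilon i}J\zeta(s)^2,\qquad N_i(s)=N_0W_i(s)^{1/\alpha},\qquad Z_{i,j}=\Big(N_i(j/J),\ c_-+\frac jJ(c_+-c_-)\Big).
$$

**Claim.** *For each $i\le J^2$, some element of $\mathcal R$ takes every value $Z_{i,j}$, $0\le j\le J$, on a subset of $K$ of measure at least $\theta_i=3^{-i}|K|/(2J+2)$.*

For $i=0$, cut each of the two sets into $J+1$ equal pieces and mix the pieces in pairs.

For the induction step, the constants below are independent of $i,j,J$ and $\epsilon$. We have $|W_i''|+(W_i')^2/W_i\le C\epsilon J$ and $W_i\ge1$. Consequently

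$$
|N_i''|\le C\epsilon JN_i^{1-\alpha},\qquad0\le N_{i+1}-N_i\le C\epsilon J^{-1}N_i^{1-\alpha}, \tag{4.6}
$$

and

$$
N_i(s')/N_i(s)=1+O(J^{-1/2})\qquad\text{if }|s'-s|\le7/J. \tag{4.7}
$$

Assume the claim for $i$. For each $j$, choose three disjoint pieces of measure $\theta_i/3$ carrying the value $Z_{i,j}$. Call them the left, right and reserve pieces.

For $7\le j\le J-5$, apply Lemma 4.3 with $E_-$ the left piece of index $j-7$ and $E_+$ the right piece of index $j+5$. Here $h=6(c_+-c_-)/J$, and by (4.7) the hypotheses hold for large $J$. The pairs are disjoint, so we can treat them one after another. The new value on $E_+$ is

$$
\tfrac5{12}Z_{i,j-7}+\tfrac7{12}Z_{i,j+5}+(\Gamma/6,0).
$$

Its second component equals that of $Z_{i,j}$. Put $s=j/J$. In the Taylor expansion of the first component about $s$, the linear terms cancel. By (4.6) and (4.7), this component is at least

$$
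N_i(s)+(\mu_1-C\epsilon)J^{-1}N_i(s)^{1-\alpha}
$$

with a fixed $\mu_1>0$. By (4.6), we can fix $\epsilon$, independently of $J$, so that this is at least $N_{i+1}(s)$.

Thus $Z_{i+1,j}$ lies on the segment between $Z_{i,j}$ and the new value. Mixing $E_+$ with the reserve piece of index $j$ produces $Z_{i+1,j}$ on a set of measure $\theta_i/3$. For the remaining indices $j$ we have $\zeta(j/J)=0$, so the reserve piece already carries $Z_{i+1,j}=Z_{i,j}$. This proves the claim.

Finally take $i=J^2$ and $j=J/2$. We obtain $(n,c)\in\mathcal R$ with $n^{2\alpha}\ge N_0^{2\alpha}\epsilon^2J^2$ on a set of measure $\theta_{J^2}$. With $\Lambda=2N_0^{-2\alpha}\epsilon^{-2}$,

$$
\int_\Omega e^{\Lambda n^{2\alpha}}\ge\frac{|K|}{2J+2}\Big(\frac{e^2}3\Big)^{J^2}\longrightarrow\infty\qquad(J\to\infty).
$$

This proves Theorem 3. ∎

## References

[BG] Y. Brenier, W. Gangbo, *$L^p$ approximation of maps by diffeomorphisms*, Calc. Var. PDE 16 (2003).

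[BLM] T. Black, J. Lankeit, M. Mizukami, *Singular sensitivity in a Keller–Segel-fluid system*, J. Evol. Equ. 18 (2018).

[Br] J. R. Brown, *Approximation theorems for Markov operators*, Pacific J. Math. 16 (1966).

[Ch] P. Cherrier, *Meilleures constantes dans des inégalités relatives aux espaces de Sobolev*, Bull. Sci. Math. 108 (1984).

[CL] X. Cao, J. Lankeit, *Global classical small-data solutions for a three-dimensional chemotaxis Navier–Stokes system involving matrix-valued sensitivities*, Calc. Var. PDE 55 (2016).

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[GS] Y. Giga, H. Sohr, *Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier–Stokes equations in exterior domains*, J. Funct. Anal. 102 (1991).

[He] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Springer, 1981.

[HW] D. Horstmann, M. Winkler, *Boundedness vs. blow-up in a chemotaxis system*, J. Differential Equations 215 (2005).

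[KZ] Y. Ke, J. Zheng, *An optimal result for global existence in a three-dimensional Keller–Segel–Navier–Stokes system involving tensor-valued sensitivity with saturation*, Calc. Var. PDE 58 (2019).

[Le] M. Le, *A sharp global boundedness result for Keller–Segel–(Navier–)Stokes systems with rapid diffusion and saturated sensitivities*, arXiv:2601.12733.

[Li] G. M. Lieberman, *Hölder continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions*, Ann. Mat. Pura Appl. 148 (1987).

[LSU] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[LW] J. Liu, Y. Wang, *Global weak solutions in a three-dimensional Keller–Segel–Navier–Stokes system involving a tensor-valued sensitivity with saturation*, J. Differential Equations 262 (2017).

[Na] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).

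[So] V. A. Solonnikov, *Schauder estimates for the evolutionary generalized Stokes problem*, Amer. Math. Soc. Transl. Ser. 2, 220 (2007).

[Ta] Y. Tao, *Boundedness in a chemotaxis model with oxygen consumption by bacteria*, J. Math. Anal. Appl. 381 (2011).

[Wa] Y. Wang, *Global weak solutions in a three-dimensional Keller–Segel–Navier–Stokes system with subcritical sensitivity*, Math. Models Methods Appl. Sci. 27 (2017).

[WX] Y. Wang, Z. Xiang, *Global existence and boundedness in a Keller–Segel–Stokes system involving a tensor-valued sensitivity with saturation: the 3D case*, J. Differential Equations 261 (2016).

[W1] M. Winkler, *Global large-data solutions in a chemotaxis-(Navier–)Stokes system modeling cellular swimming in fluid drops*, Comm. PDE 37 (2012).

[W2] M. Winkler, *Global weak solutions in a three-dimensional chemotaxis–Navier–Stokes system*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016).

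[W3] M. Winkler, *Does fluid interaction affect regularity in the three-dimensional Keller–Segel system with saturated sensitivity?*, J. Math. Fluid Mech. 20 (2018); arXiv:1806.09177.

[W4] M. Winkler, *A family of mass-critical Keller–Segel systems*, Proc. London Math. Soc. 124 (2022).

[W5] M. Winkler, *Does Leray's structure theorem withstand buoyancy-driven chemotaxis-fluid interaction?*, J. Eur. Math. Soc. 25 (2023).

[Z1] J. Zheng, *An optimal result for global existence and boundedness in a three-dimensional Keller-Segel(-Navier)-Stokes system (involving a tensor-valued sensitivity with saturation)*, arXiv:1806.07067.

[Z2] J. Zheng, *Global existence, smooth and stabilization in a three-dimensional Keller-Segel-Navier-Stokes system with rotational flux*, arXiv:1912.00926.
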